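\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[1]

\title{Largest triangle packings in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(G)$ be the largest number of edge-disjoint triangles in a graph $G$. We determine $\nu(G(n,cn^{3/2}))$ asymptotically for every constant $c\ge 40$ and every constant $c\le\sqrt{e/8}$. For large $c$ a largest packing misses about an $e^{-4c^2}$ fraction of the edges, whereas the packings known before miss a fraction of order $1/c$. The main step is to show that every fractional triangle packing of the random graph with weights at most $1/17$ can be rounded with negligible loss. For the remaining values of $c$ we give a new lower bound, and we show that our formula does not hold for all of them.
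\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangle packing} in a graph $G$ is a family of pairwise edge-disjoint triangles, and $\nu(G)$ denotes the largest size of such a family. We regard graphs and triangles as sets of edges. The random graph $G(n,m)$ is chosen uniformly among the graphs with $m$ edges on $n$ labeled vertices, and an event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Throughout the paper $c>0$ is a constant and
\[
m=\lfloor cn^{3/2}\rfloor,\qquad d=4c^2 .
\]
The number of triangles on an edge of $G(n,m)$ is then asymptotically Poisson with mean $d$.

Bennett, Dudek and Zerbib~\cite{BDZ} bounded $\nu(G(n,m))$ from below by analyzing an online greedy process. For large $c$ their packing covers about $89\%$ of the edges. Kahn and Park~\cite{KP} showed that the random greedy packing misses a fraction $(2d+1)^{-1/2}$ of the edges. They also showed that almost all edges can be covered if $c\to\infty$, and that almost all triangles can be used if $c\to0$, so the case of constant $c$ is the one in which the asymptotic value of $\nu$ is open. The best bound we know of in this case comes from a refinement of the process in~\cite{BDZ}.

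\begin{theorem}[Bennett, Cushman and Dudek~\cite{BCD}]\label{thm:bcd}
Let $y'=6e^{-y^2}-4$ and $y(0)=0$. Then w.h.p.
\[
\nu(G(n,m))\ge(1+o(1))\frac13\left(c-\frac{y(c)}2\right)n^{3/2}.
\]
\end{theorem}

For large $d$ this packing misses a fraction of about $0.637d^{-1/2}$ of the edges, although only an $e^{-d}$ fraction of the edges lie in no triangle.

In this paper we find the correct constant for all $c$ outside a bounded interval. Starting from $(0,1,1)$, iterate the map
\begin{equation}\label{eq:map}
(q_0,q_1,q_2)\longmapsto\left(e^{-d(q_1^2+2q_0(q_2-q_1))},\ e^{-d(2q_0q_1-q_0^2)},\ e^{-dq_0^2}\right).
\end{equation}
(Its meaning is explained in Section~\ref{sec:tree}.) If the iterates converge to $(q_0,q_1,q_2)$, define
\begin{equation}\label{eq:L}
L(c):=\frac c3\Big[3-q_0-q_1-q_2-2dq_0\big(q_1^2+q_0(q_2-q_1)\big)\Big].
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
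Let $G=G(n,m)$, where $c\ge40$ or $c\le\sqrt{e/8}\approx0.5829$. Then the iterates of \eqref{eq:map} converge, and w.h.p.
\[
\nu(G)=(1+o(1))L(c)n^{3/2}.
\]
Moreover:
\begin{enumerate}[(i)]
\item if $c\ge40$, then $L(c)=\frac c3\left(1-e^{-d}-2d^2e^{-2d}+O(d^4e^{-3d})\right)$;
\item if $c\le\sqrt{e/8}$, then $L(c)=c\left(1-a-\frac23da^3\right)$, where $a=e^{-da^2}$.
\end{enumerate}
\end{theorem}

The range in (ii) is the analogue of the leaf removal regime of Karp and Sipser~\cite{KS}. The cavity recursion behind \eqref{eq:map} is familiar from the physics literature on matchings in random hypergraphs~\cite{LRT,MMR}. Most of our work goes into the range in (i), treated in Section~\ref{sec:large}. It rests on a rounding theorem. A \emph{fractional triangle packing} assigns weights $x_T\ge0$ to the triangles so that the triangles on any one edge have total weight at most $1$. Its size is $|x|=\sum_Tx_T$.

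\begin{theorem}\label{thm:round}
Let $c,\eps>0$ be constants. W.h.p.\ $G=G(n,m)$ has the following property. For every fractional triangle packing $x$ of $G$ with all weights at most $1/17$, there are at least $|x|-\eps m$ edge-disjoint triangles of positive weight.
\end{theorem}

The point is that $1/17$ does not depend on $\eps$. Nibble arguments give the conclusion when the weights tend to zero with $\eps$ (see Kahn~\cite{Kahn}). The closest result we know with constant weights is that of Cooper, Frieze, Molloy and Reed~\cite{CFMR}, who found perfect matchings in random regular hypergraphs by the second moment method. Fractional triangle decompositions of denser random graphs were recently obtained by Joos and Smith~\cite{JS} and by Tran~\cite{Tran}. We prove Theorem~\ref{thm:round} in Section~\ref{sec:round}.

We do not determine $\nu$ for $\sqrt{e/8}<c<40$. The next result, proved in Section~\ref{sec:middle}, gives a lower bound there and shows that some restriction on $c$ in Theorem~\ref{thm:main} is necessary.

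\begin{theorem}\label{thm:middle}
Let $G=G(n,m)$.
\begin{enumerate}[(i)]
\item For every $c>0$, w.h.p.
\[
\nu(G)\ge(1+o(1))\frac c3\left(1-\frac{2(1+3d)\log(1+3d)-6d}{9d^2}\right)n^{3/2}.
\]
\item For $c=\sqrt7/2$ the conclusion of Theorem~\ref{thm:main} is false.
\end{enumerate}
\end{theorem}

The fraction of edges missed in (i) has order $(\log d)/d$ instead of $d^{-1/2}$. There is a gain for moderate $c$ too. At $c=1$ the fraction is about $0.296$, against about $0.316$ in Theorem~\ref{thm:bcd}.

\bigskip

Finally, let $\tau(G)$ be the smallest number of edges that meet all triangles of $G$. Tuza~\cite{Tuza} conjectured that $\tau(G)\le2\nu(G)$ for every graph. For random graphs this was proved in~\cite{BDZ} outside an interval of values of $c$, and in full in~\cite{BCD,KP}. Kahn and Park also showed that $\tau$ and $\nu$ agree asymptotically when $d\le1/2$. In Section~\ref{sec:small} we extend this to $d\le e/2$.

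\begin{theorem}\label{thm:tuza}
If $c\le\sqrt{e/8}$ and $G=G(n,m)$, then w.h.p.\ $\tau(G)=(1+o(1))\nu(G)$.
\end{theorem}

\section{Finding a triangle packing through a fractional one}\label{sec:round}

\subsection{Outline of the argument}

Let every edge choose at most one of its triangles, independently, choosing $T$ with probability $x_T$. We reveal the edges in random order. Whenever an edge completes some triangles, we reweight the distribution so that each of them is chosen by all of its edges or by none. The reweighting preserves the marginals if the choices involved are independent and have the right marginals.

Two lemmas keep us close to this ideal. Lemma~\ref{lem:indep} says that the choices involved are almost independent once a sparse random set of choices is exposed. Lemma~\ref{lem:marg} says that the marginals remain almost correct after this exposure. The weights $x$ may depend on the whole graph in an arbitrary way. This does no harm, because they carry only $O(1)$ bits per edge, while the position of an edge carries order $\log n$ bits.

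Exposing random coordinates to remove correlations is the \emph{pinning} method of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}; see also~\cite{BH,CKPZ}. Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} combine a partial exposure with entropy to study triangle-free graphs at the same density. Inequality~\eqref{eq:bethe} below is of the same type as the star--edge entropy inequalities for random regular graphs~\cite{BS,BBS}.

\subsection{Preliminaries}

Let $N=\binom n2$ and $p=m/N$. Any $k$ given pairs are edges of $G$ with probability at most $p^k$. Hence the expected number of triangles is $O(m)$, the expected number of copies of $K_{2,k}$ is $O(N)$ for fixed $k$, and w.h.p.\ all codegrees are at most $\log n$.

We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, and $h$ for the binary entropy function. Logarithms are natural. We use Pinsker's inequality and the variational inequality
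\begin{equation}\label{eq:DV}
\KL(\mu\,\|\,\eta)\ge\E_\mu\log F-\log\E_\eta F\qquad(F\ge0).
\end{equation}
A \emph{$\theta$-random} subset of $[m]$ contains each element independently with probability $\theta$.

Fix a large integer $K$. Let $\nu(x)$ be the largest number of edge-disjoint triangles of positive weight. Among the fractional packings whose weights are multiples of $1/K$ and at most $1/17$, let $x=x(G)$ maximize $|x|-\nu(x)$. This maximum is nonnegative, since $x=0$ is allowed. Rounding the weights of an arbitrary packing down to multiples of $1/K$ costs at most $1/K$ per triangle. So by Markov's inequality it is enough to prove that, for every fixed $K$,
\begin{equation}\label{eq:goal}
\E\big[|x|-\nu(x)\big]=o(m).
\end{equation}
In this section $C$ denotes a constant that depends only on $K$ and may change from line to line.

Call a triangle \emph{active} if $x_T>0$. Each edge is in at most $K$ active triangles. Let $\ee=(e_1,\dots,e_m)$ be a uniformly random ordering of $G$, and let $G_t=\{e_1,\dots,e_t\}$. If $T$ is the $j$th active triangle on $e_i$ in lexicographic order, we call $s=(i,j)$ a \emph{slot} of $T$ and put $x_s=x_T$. Let $\Omega=\{0,\dots,K\}$. Let $\pi_i$ be the distribution on $\Omega$ that gives mass $x_{(i,j)}$ to $j$ for each slot $(i,j)$, and the remaining mass to $0$. For $\sigma\in\Omega^m$ and $s=(i,j)$ let $\xi_s=\one[\sigma_i=j]$. For an active triangle $T$ define
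\[
\psi_T(\sigma)=\begin{cases}
x_T^{-2}&\text{if $\xi_s=1$ for all three slots of $T$,}\\
(1-x_T)^{-2}&\text{if $\xi_s=0$ for all three slots of $T$,}\\
0&\text{otherwise.}
\end{cases}
\]

A triangle is \emph{closed at step $t$} if $e_t$ is its last edge. Let $\Psi_t$ be the product of $\psi_T$ over the active triangles closed at step $t$. Let $O_t$ be the set of slots of these triangles on edges other than $e_t$. These slots lie on distinct edges, and we let $A_t\subseteq[t-1]$ be the set of indices of those edges.

We define measures on $\Omega^m$, starting with $\mu_0=\pi_1\otimes\dots\otimes\pi_m$. Put $r_t=\E_{\mu_{t-1}}\Psi_t$. If $r_t\ge1/2$, we \emph{accept} step $t$ and the active triangles closed in it, and set $\mu_t=\mu_{t-1}\Psi_t/r_t$. Otherwise we set $\mu_t=\mu_{t-1}$. Let $Z_t$ be the product of $r_i$ over the accepted steps $i\le t$, and let
\[
D_t=\sum_{i\le t}(1-r_i)_+ .
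\]
Then $-\log Z_t\le2D_t$, and at most $2D_t$ of the first $t$ steps are rejected.

Let $R$ be the following record. It lists $\pi_1,\dots,\pi_m$. For each triangle of $G$ in order of closing, with ties broken lexicographically, it also tells whether the triangle is active, and if so gives the second coordinates of its three slots. This is a word over a bounded alphabet of expected length $O(m)$, so $H(R)=O(m)$. Together, $R$ and $e_1,\dots,e_t$ determine the first $t$ steps, including $O_t$ and $\mu_t$.

Since $H(\ee)=m\log N-O(n)$, every random variable $W$ satisfies
\begin{equation}\label{eq:side}
\sum_{t=1}^m\big(\log N-H(e_t\mid W,e_{<t})\big)\le H(W)+O(n),
\end{equation}
and all the summands are nonnegative.

\subsection{Controlling correlations}

\begin{lemma}\label{lem:indep}
Fix $\theta\in(0,1)$. Let $t\in[m]$, and let $\sigma\in\Omega^m$ and $U$ be discrete random variables such that $U$ determines $e_{<t}$. Let $Q$ be $\theta$-random and independent of $(\ee,U,\sigma)$. For a fixed set $A\subseteq[t-1]$, let $\rho(A)$ be the total variation distance between the law of $\sigma_{A\cup\{t\}}$ given $(U,Q,\sigma_Q)$ and the product of its marginals. Then
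\[
\E\rho(A_t)\le o(1)\cdot(1+\Delta),\qquad\text{where }\ \Delta=\log N-H(e_t\mid U,Q,\sigma_Q),
\]
and the $o(1)$ term is uniform in $t$, $U$ and $\sigma$.
\end{lemma}

\begin{proof}
A \emph{candidate} is a pair of vertices $uv$ together with a set of between $1$ and $K$ of their common neighbors in $G_{t-1}$. It has an index set $A$, consisting of the indices of the edges that join $u$ and $v$ to these neighbors. The expected number of candidates is $O(N)$. Either $A_t$ is empty, and then $\rho(A_t)=0$, or it is the index set of a candidate with pair $e_t$.

Fix $\beta>0$, and condition on a value of $U$ for which $G_{t-1}$ has all codegrees at most $\log n$. We first show that only $o(N)$ candidates have $\E\rho(A)>\beta$. Say that a set $B\not\ni i$ with $|B|\le2K$ \emph{informs} $i$ if
\[
\E_QI(\sigma_i;\sigma_B\mid\sigma_Q)>\beta^2/(2K+1).
\]
Suppose that disjoint sets $B_1,\dots,B_\ell$ inform $i$. Put $\phi(Q)=H(\sigma_i\mid\sigma_Q)$ and $\Lambda=\frac1\ell\sum_k\theta^{-|B_k|}\one[B_k\subseteq Q]$. Then $\Lambda$ has mean $1$ and variance at most $\theta^{-2K}/\ell$. Since $Q\cup B_k$ has the law of $Q$ conditioned on $B_k\subseteq Q$,
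\[
\frac{\beta^2}{2K+1}<\frac1\ell\sum_k\E\big[\phi(Q)-\phi(Q\cup B_k)\big]=\E\big[\phi(Q)(1-\Lambda)\big]\le\frac{\log(K+1)}{\theta^K\sqrt\ell}.
\]
So $\ell=O(1)$. Taking a maximal disjoint family, we obtain a set $J_i\not\ni i$ of size $O(1)$ that meets every set informing $i$.

By Pinsker's inequality, Jensen's inequality and the chain rule (with $t$ taken last),
\[
(\E\rho(A))^2\le\sum_{i\in A\cup\{t\}}\E_QI(\sigma_i;\sigma_{A\sm\{i\}}\mid\sigma_Q).
\]
So if $\E\rho(A)>\beta$, then either $A$ meets $J_t$, or $A$ contains indices $i$ and $j\in J_i$. In the first case $uv$ contains an endpoint of one of $O(1)$ edges, which leaves $O(n)$ pairs. In the second case there are $O(m)$ choices for $i,j$. Write $e_i=uz$. Either $v$ is an endpoint of $e_j$, or $e_j=uz'$ and $v$ is a common neighbor of $z$ and $z'$. This leaves $O(m\log n)$ pairs. Thus $O(m\log^{K+1}n)=o(N)$ candidates have $\E\rho(A)>\beta$.

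Now remove the conditioning and fix $\eps>0$. Let $\mathcal B$ be the set of pairs that belong to a candidate with $\rho(A)>\eps$, except that $\mathcal B=\emptyset$ if $G_{t-1}$ has a codegree above $\log n$. We have shown that $\eps\,\E|\mathcal B|\le O(\beta N)+o(N)$ for every $\beta$, so $\E|\mathcal B|=o(N)$.

The set $\mathcal B$ is determined by $U'=(U,Q,\sigma_Q)$. Also, $\Delta$ is the relative entropy of the law of $(U',e_t)$ with respect to the law in which $e_t$ is uniform and independent of $U'$. Applying the data processing inequality to the event $e_t\in\mathcal B$ gives
\[
\P(e_t\in\mathcal B)\log\frac N{\E|\mathcal B|}\le\Delta+\log2 .
\]
Since $\E\rho(A_t)\le\eps+o(1)+\P(e_t\in\mathcal B)$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Tracking the marginals}

Given $\ee$, sample $\sigma$ from $\mu_t$, and let $P$ be an independent $\theta$-random set. Put
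\[
y_s=\P(\xi_s=1\mid\ee,P,\sigma_P),\qquad V_t(\theta)=\E\sum_s(y_s-x_s)^2,
\]
where the sum is over all slots. By Jensen's inequality $V_t(\theta)$ is nondecreasing in $\theta$.

\begin{lemma}\label{lem:marg}
Fix an integer $M\ge2$ and let $\theta_0=2^{-M}/M$. Then, uniformly in $t$,
\[
V_t(\theta_0)\le C\,(\E D_t+m/M)+o(m).
\]
\end{lemma}

\begin{proof}
Let $\theta_{k+1}=2\theta_k-\theta_k^2$, so that the union of two independent $\theta_k$-random sets is $\theta_{k+1}$-random. The quantity $\E\sum_sh(y_s)$ lies in $[0,Km]$ and is nonincreasing in $\theta$. Hence for some $k<M$ it drops by at most $Km/M$ between $\theta_k$ and $\theta_{k+1}$. Take $\theta=\theta_k\le1/M$. It suffices to bound $V_t(\theta)$. Let $P,Q$ be independent $\theta$-random sets, let $Y=(P,\sigma_P)$, and let $y'_s=\P(\xi_s=1\mid\ee,Y,Q,\sigma_Q)$. Then
\begin{equation}\label{eq:stable}
\E\sum_s\big(h(y_s)-h(y_s')\big)\le Km/M,
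\end{equation}
and each term has nonnegative expectation given $\ee$.

Below, $T$ ranges over the triangles accepted in the first $t$ steps. The three slots of such a triangle have the same value of $\xi_s$, and hence of $y_s$, which we call $y_T$. Let $\zeta_i$ be the law of $\sigma_i$ given $(\ee,Y)$. We claim that
\begin{equation}\label{eq:bethe}
H(\sigma\mid\ee)\le\E\Big[\sum_iH(\zeta_i)-2\sum_Th(y_T)\Big]+Cm/M+o(m).
\end{equation}

Let $W$ consist of $R$, $Y$, and all the numbers $\zeta_i(j)$ rounded up to multiples of $1/M$. Let $W'=(W,Q,\sigma_Q)$. Then $H(W')=O(m)$. Since $W$ is a function of $(\ee,Y)$,
\begin{equation}\label{eq:chain}
H(\sigma\mid\ee)-2\theta m\log(K+1)\le H(\sigma\mid\ee,W')\le H(\sigma\mid W')-\sum_{i\le t}I(\sigma;e_i\mid W',e_{<i}).
\end{equation}
The rounded values of $\zeta_i$ sum to at most $1+(K+1)/M$. Comparing with their normalization, Gibbs' inequality gives $H(\sigma_i\mid W)\le\E H(\zeta_i)+(K+1)/M$. Thus
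\begin{equation}\label{eq:stars}
H(\sigma\mid W')\le\E\sum_iH(\zeta_i)+Cm/M .
\end{equation}

Next fix $i\le t$. Let $\eta$ be the law of $\sigma$ given $(W',e_{<i})$, and let $\eta_s$ be the law of $\xi_s$ under $\eta$. For $s\in O_i$ let $s^*$ be the slot of the same triangle on $e_i$. If step $i$ is accepted, put
\[
F=\prod_{s\in O_i}\frac{\one[\xi_s=\xi_{s^*}]}{\eta_s(\xi_s)+1/M},
\]
and otherwise put $F=1$. This function on $\Omega^m$ is determined by $(W',e_{\le i})$. Applying \eqref{eq:DV} to the law of $\sigma$ given $(W',e_{\le i})$, we get
\[
I(\sigma;e_i\mid W',e_{<i})\ge\E\log F(\sigma)-\E\log\E_\eta F .
\]
Under the product of the marginals of $\eta$, the mean of $F$ given $\sigma_i$ is at most $1$. Also $F\le M^{2K}$. So $\log\E_\eta F\le M^{2K}\rho(A_i)$, where $\rho$ is as in Lemma~\ref{lem:indep} at step $i$ with $U=(W,e_{<i})$. By that lemma and \eqref{eq:side} applied to $W'$, the expectations of these bounds sum to $o(m)$.

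For the sampled $\sigma$ all the indicators in $F$ equal $1$. Given $(\ee,W')$, the law $\eta_s$ is fixed and $\xi_s$ has mean $y'_s$. So by Gibbs' inequality the conditional expectation of $-\log(\eta_s(\xi_s)+1/M)$ is at least $h(y_s')-2/M$. Every accepted triangle contributes two such slots. Using \eqref{eq:stable},
\[
\sum_{i\le t}I(\sigma;e_i\mid W',e_{<i})\ge2\,\E\sum_Th(y_T)-Cm/M-o(m).
\]
Together with \eqref{eq:chain} and \eqref{eq:stars}, this proves \eqref{eq:bethe}.

We can also compute $H(\sigma\mid\ee)$ exactly. Let $g(y,x)=y\log(y/x)-y+x\ge0$, and let $\bar g(y,x)=g(y,x)+g(1-y,1-x)$ be the relative entropy of two Bernoulli laws. Since $\mu_t(\sigma)=Z_t^{-1}\prod_i\pi_i(\sigma_i)\prod_T\psi_T(\sigma)$,
\[
H(\sigma\mid\ee)=\E\Big[\log Z_t+\sum_i\big(H(\zeta_i)+\KL(\zeta_i\|\pi_i)\big)-2\sum_T\big(h(y_T)+\bar g(y_T,x_T)\big)\Big].
\]
Now $\sum_i\KL(\zeta_i\|\pi_i)\ge\sum_sg(y_s,x_s)$, so a comparison with \eqref{eq:bethe} yields
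\begin{equation}\label{eq:compare}
\E\Big[\sum_sg(y_s,x_s)-2\sum_T\bar g(y_T,x_T)\Big]\le2\,\E D_t+Cm/M+o(m).
\end{equation}

Put $f_x(y)=g(y,x)-2g(1-y,1-x)$. On the left of \eqref{eq:compare}, an accepted triangle and its three slots contribute $f_{x_T}(y_T)$, and any other slot contributes at least $f_{x_s}(y_s)$. We have $f_x(x)=f_x'(x)=0$, and $f_x''(y)=1/y-2/(1-y)$ is decreasing. By Taylor's formula with integral remainder, $f_x(y)/(y-x)^2$ is decreasing in $y$. So for $x\le1/17$ and all $y\in[0,1]$,
\[
\frac{f_x(y)}{(y-x)^2}\ge\frac{\log(1/x)-3(1-x)}{(1-x)^2}\ge\log17-\frac{48}{17}>0.009 .
\]
Hence the left side of \eqref{eq:compare} is at least $0.003\,V_t(\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

Fix $\eps>0$ and $M$, and let $t\le t_1:=\lfloor(1-\eps)m\rfloor$. Under $\mu_{t-1}$ the coordinate $\sigma_t$ has law $\pi_t$ and is independent of the others. Averaging $\Psi_t$ over $\sigma_t$ gives a function of $(\xi_s)_{s\in O_t}$, bounded by $C$, whose mean is $r_t$.

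Suppose these bits were independent with means $y_s$. A triangle $T$ with slots $s,s'\in O_t$ would contribute the factor $y_sy_{s'}/x_T^2$ if $\sigma_t$ chooses it, and $(1-y_s)(1-y_{s'})/(1-x_T)^2$ otherwise. The mean of our function would then be a polynomial in $y$. If $y_{s'}=x_{s'}$ for all $s'\ne s$, this polynomial equals $y_s+(1-y_s)=1$. So it has value $1$ and zero gradient at $y=x$, and it is at least $1-C\sum_{s\in O_t}(y_s-x_s)^2$.

Now sample $\sigma$ from $\mu_{t-1}$ given $\ee$, let $Q$ be $\theta_0$-random, and let $y_s=\P(\xi_s=1\mid\ee,Q,\sigma_Q)$. Let $\rho_t=\rho(A_t)$ be as in Lemma~\ref{lem:indep} with $U=(R,e_{<t})$. As $U$ determines $\mu_{t-1}$, the pair $(Q,\sigma)$ is independent of $\ee$ given $U$. In particular $\Delta=\log N-H(e_t\mid R,e_{<t})$, so $\sum_t\E\rho_t=o(m)$ by \eqref{eq:side}. Conditioning on $(Q,\sigma_Q)$ and using the previous paragraph,
\[
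(1-r_t)_+\le C\,\E\Big[\sum_{s\in O_t}(y_s-x_s)^2+\rho_t\Bigm|\ee\Big].
\]
For a slot $s$ on an edge of $G_{t-1}$, the value of $\E[(y_s-x_s)^2\mid\ee]$ depends only on $G$ and $e_{<t}$. Given these, $e_t$ is uniform among at least $\eps m$ remaining edges, and at most one of them puts $s$ in $O_t$. Therefore
\[
\E D_t-\E D_{t-1}\le\frac{C\,V_{t-1}(\theta_0)}{\eps m}+C\,\E\rho_t .
\]
By Lemma~\ref{lem:marg} and the discrete Gronwall inequality, both $\E D_{t_1}$ and $V_{t_1}(\theta_0)$ are at most $C'm/M+o(m)$, where $C'$ depends only on $K$ and $\eps$.

Finally, sample $\sigma$ from $\mu_{t_1}$ and take the triangles accepted by step $t_1$ that are chosen by their edges. They are edge-disjoint. The triangles closed in any one step have total weight at most $1$, so the accepted ones have weight at least $|x|-(m-t_1)-2D_{t_1}$. By the Cauchy--Schwarz inequality,
\[
\E\nu(x)\ge\E|x|-(m-t_1)-2\,\E D_{t_1}-\sqrt{Km\,V_{t_1}(\theta_0)} .
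\]
Letting $n\to\infty$, then $M\to\infty$, and then $\eps\to0$ proves \eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:main} for large $c$}\label{sec:large}

\subsection{The local limit}\label{sec:tree}

From now on $G=G(n,p)$ with $p=m/N$, unless stated otherwise. This graph can be coupled with $G(n,m)$ so that w.h.p.\ they differ in $o(m)$ edges. Deleting an edge changes $\nu$, $\tau$ and the size of a fractional packing by at most $1$. So Theorem~\ref{thm:round} holds for $G(n,p)$, and the other theorems may be proved in this model. By the Efron--Stein inequality $\nu(G)$ and $\tau(G)$ have variance at most $m$, so it suffices to estimate their expectations to within $o(m)$.

Two edges are \emph{adjacent} if they lie in a common triangle. Distances, connected sets and components refer to this adjacency, and $\deg(e)$ is the number of triangles on $e$. The random \emph{triangle-tree} $S^d$ grows from a root edge $o$. Each edge independently receives $\Po(d)$ child triangles, and each of these has a new vertex and two new edges.

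\begin{lemma}[Kahn and Park {\cite[Corollary 3.3]{KP}}]\label{lem:local}
Suppose $np^2\to d>0$ and fix $r$. Conditioned on $e\in G$, the ball of radius $r$ about $e$ can be coupled with the ball of radius $r$ about $o$ in $S^d$ so that they are equal w.h.p.
\end{lemma}

Let $X_i,X_i'$ be independent copies of a random variable $X\in\{0,1,2,3\}$, and consider the operation
\begin{equation}\label{eq:rde}
X\longmapsto\max_{i\le\Po(d)}(3-X_i-X_i')_+,
\end{equation}
where an empty maximum is $0$. In the coordinates $q_j=\P(X\le j)$ this is the map \eqref{eq:map}, and $(0,1,1)$ corresponds to $X\equiv1$. One may think of $X$ as the number of additional edges that can be covered when a given edge becomes available.

In the rest of this section $d\ge6400$.

\subsection{Isolating the irregular edges}

The following definitions apply both to $G$ and to $S^d$. An edge is \emph{regular} if $|\deg(e)-d|\le0.15d$. For a set $B$ of edges, let $B^+$ consist of $B$ and all edges adjacent to it. Let $B_0$ be the set of irregular edges. Obtain $B_{r+1}$ from $B_r$ by adding every edge $e$ that lies in at least two triangles $T$ with $(T\sm\{e\})\cap B_r^+\ne\emptyset$. Let $B=\bigcup_rB_r$.

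\begin{lemma}\label{lem:finite}
In $S^d$ all components of $B$ are almost surely finite.
\end{lemma}

\begin{proof}
Let $z=1/(14d)$. Give an edge with $k$ child triangles the weight $z(1+z^{-4})$ if $|k-d|>0.15d-1$, and $z$ otherwise. Every irregular edge gets the larger weight. The weight of a set is the product of the weights of its edges. Let $F_r$ be the expected total weight of the connected sets that contain $o$ and have depth less than $r$. Such sets are closed under taking parents. So $F_0=0$ and, with $\lambda=d(1+F_r)^2$,
\[
F_{r+1}=ze^{\lambda-d}\Big(1+z^{-4}\,\P\big(|\Po(\lambda)-d|>0.15d-1\big)\Big).
\]
If $F_r\le1/(4d)$, then $d\le\lambda\le d+0.51$. By Chernoff's bound the probability above is then at most $2e^{-d/100}\le z^4$, so $F_{r+1}\le3.4z\le1/(4d)$. Hence the total weight of all finite connected sets containing $o$ is almost surely finite.

Call a finite connected set \emph{heavy} if it has $k$ irregular edges and at most $4k-3$ edges in all, for some $k$. A heavy set has weight at least $1$. Adding the path from a given edge to $o$ is a finite-to-one operation that decreases weights by a bounded factor. So almost surely each edge lies in only finitely many heavy sets.

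It remains to show that every finite connected set $A\subseteq B$ lies in a heavy set. The set $A$ is generated from finitely many irregular edges. Start with these as singletons, which are heavy. While two of the current sets are at distance at most $4$, merge a closest pair together with a shortest path between them. This adds at most three edges, so the sets stay heavy and disjoint. Let $U$ be the union of the final sets.

Suppose that $e\notin U$ lies in two triangles that each contain another edge of $U^+$. Then there are $b,b'\in U$ at distance at most $4$ that are separated by $e$. They belong to the same heavy set, which is connected, a contradiction. So the growth rule adds nothing to $U$. Therefore $A\subseteq U$, and $A$ lies in a single heavy set.
\end{proof}

\subsection{Packing the remaining edges fractionally}

We use linear programming duality. In the spirit of Garland's method~\cite{Gar}, we bound the dual by examining one vertex neighborhood at a time. Let $\gamma=0.03d$.

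\begin{lemma}\label{lem:link}
W.h.p., for every vertex $v$ and all disjoint sets $S_1,S_2$ of neighbors of $v$,
\[
e(S_1,S_2)-e(S_1)-e(S_2)\le\gamma(|S_1|+|S_2|).
\]
\end{lemma}

\begin{proof}
Condition on the neighborhood of $v$. We may assume that its size $k$ is $(1\pm0.01)np$, so $kp\le1.02d$. There are at most $(2ek/s)^s$ choices of $S_1,S_2$ with $|S_1|+|S_2|=s$.

Let $s\le k/30$. The mean of $e(S_1,S_2)$ is at most $ps^2/4$, so $\P(e(S_1,S_2)\ge\gamma s)\le(24s/k)^{\gamma s}$. As $\gamma\ge192$, the union bound over these sets is at most $\sum_{1\le s\le k/30}(24s/k)^{4s}=O(k^{-4})$.

Let $s>k/30$. The number of pairs between $S_1$ and $S_2$ exceeds the number of pairs inside them by at most $s/2$. So, with $\lambda=0.06$, the inequality fails for given sets with probability at most
\[
\exp\Big(-\lambda\gamma s+\frac{ps^2}2(\cosh\lambda-1)+\frac{ps}2\sinh\lambda\Big)\le e^{-0.00088ds+o(s)}\le e^{-5.6s}.
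\]
There are at most $(60e)^s\le e^{5.1s}$ choices. The total failure probability for $v$ is $o(1/n)$.
\end{proof}

\begin{lemma}\label{lem:frac}
Suppose $G$ satisfies the conclusion of Lemma~\ref{lem:link}. Let $G'$ be a set of regular edges of $G$, all but $\ell$ of which lie in at most one triangle of $G$ not contained in $G'$. Then $G'$ has a fractional triangle packing of size at least $|G'|/3-3\ell$ with all weights at most $1/17$.
\end{lemma}

\begin{proof}
Write $w(T)=\sum_{e\in T}w_e$. By duality, the largest size of such a packing is the minimum of $\sum_ew_e+\frac1{17}\sum_{T\subseteq G'}(1-w(T))_+$ over $w\ge0$. Substituting $y=1/3-w$, we must show that
\begin{equation}\label{eq:dual}
\sum_{e\in G'}y_e\le\frac1{17}\sum_{T\subseteq G'}y(T)_++3\ell\qquad\text{whenever all }y_e\le1/3.
\end{equation}
Extend $y$ by zero to $G$. Let $\Sigma_+$ and $\Sigma_-$ be the sums of the positive and of the negative parts of the $y_e$.

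Put $\varphi(a,b)=\sgn(ab)\min(|a|,|b|)$, and let $\Phi_T$ be the sum of $\varphi(y_e,y_f)$ over the three pairs of edges of $T$. An elementary case check (see Appendix~\ref{sec:calc}) gives
\begin{equation}\label{eq:three}
5\,y(T)_+\ge\sum_{e\in T}\big(3(y_e)_+-2(y_e)_-\big)+2\Phi_T .
\end{equation}
For a vertex $v$ and $t>0$, apply Lemma~\ref{lem:link} to $S_1=\{u:y_{vu}>t\}$ and $S_2=\{u:y_{vu}<-t\}$. Integrating over $t$ gives
\[
\sum_{\text{triangles }vuu'}\varphi(y_{vu},y_{vu'})\ge-\gamma\sum_u|y_{vu}| .
\]
Summing over $v$, we get $\sum_T\Phi_T\ge-2\gamma(\Sigma_++\Sigma_-)$. Since the edges of $G'$ are regular, \eqref{eq:three} now yields
\[
5\sum_{T\subseteq G}y(T)_+\ge(2.55d-4\gamma)\Sigma_+-(2.3d+4\gamma)\Sigma_-=2.43d\,\Sigma_+-2.42d\,\Sigma_- .
\]
The sum of $y(T)_+$ over $T\not\subseteq G'$ is at most $\Sigma_++d\ell$. As $0.01d\ge5$, we obtain
\[
5\sum_{T\subseteq G'}y(T)_+\ge2.42d\,(\Sigma_+-\Sigma_-)-5d\ell,
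\]
which implies \eqref{eq:dual}.
\end{proof}

\subsection{Reduction to the tree}

For a finite set $A$ of edges, let $\cov(A)$ be the largest number of edges of $A$ covered by a triangle packing of the ambient graph. Put $\kappa_r(e)=\cov(A)/|A|$ if $e$ lies in a component $A$ of $B_r$, and $\kappa_r(e)=1$ if $e\notin B_r$. Define $\kappa$ on $S^d$ in the same way, using $B$.

\begin{lemma}\label{lem:reduce}
We have $3\,\E\nu(G)=(\E\kappa(o)+o(1))m$.
\end{lemma}

\begin{proof}
Fix $r$. Counting covered edges gives $3\nu(G)\le\sum_e\kappa_r(e)$.

For the converse let $E_r=B_{r+1}\sm B_r$. For each component $A$ of $B_r$, choose a packing of triangles meeting $A$ that covers $\cov(A)$ edges of $A$. A triangle meets at most one component, so an edge shared by two chosen triangles is outside $B_r$, and hence lies in $E_r$. Discard the chosen triangles that meet $E_r$. There are at most $1.15d|E_r|$ of them, and the rest form a packing.

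Let $G'$ consist of the edges that are neither in $B_r$ nor covered by this packing. These edges are regular, and $G\sm G'\subseteq B_r^+$. So w.h.p.\ Lemma~\ref{lem:frac} applies with $\ell\le|E_r|$. By Theorem~\ref{thm:round}, w.h.p.\ a packing inside $G'$ covers all but $9|E_r|+o(m)$ of its edges. Altogether, w.h.p.
\[
3\nu(G)\ge\sum_e\kappa_r(e)-(4d+9)|E_r|-o(m).
\]

By Lemma~\ref{lem:finite}, $\kappa_r(o)$ is almost surely determined by a finite ball. So Lemma~\ref{lem:local} gives $\E\sum_e\kappa_r(e)=(\E\kappa_r(o)+o(1))m$ and $\E|E_r|=(\P(o\in E_r)+o(1))m$. As $r\to\infty$ we have $\P(o\in E_r)\to0$, and $\kappa_r(o)\to\kappa(o)$ almost surely, again by Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Computing the constant}

In $S^d$, define a value $X_{e\to T}$ for each triangle $T$ and edge $e\in T$. Start with all values equal to $1$, and repeatedly update them all by the rule
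\begin{equation}\label{eq:msg}
X_{e\to T}=\max_{T'\ni e,\ T'\ne T}\Big(3-\sum_{f\in T'\sm\{e\}}X_{f\to T'}\Big)_+ .
\end{equation}
We claim that at all times, for $e\notin B$,
\begin{equation}\label{eq:outside}
X_{e\to T}\ge1,\ \text{ with equality if no triangle on $e$ other than $T$ meets $B$.}
\end{equation}
Indeed, $e$ is regular and at most one of its triangles contains another edge of $B^+$. So some $T'\ne T$ has both other edges outside $B^+$, and by induction it contributes exactly $1$ to \eqref{eq:msg}. Also by induction, a triangle that avoids $B$ contributes at most $1$.

An edge outside $B$ lies in at most one triangle meeting $B$. So \eqref{eq:outside} gives $X_{f\to T}=1$ whenever $f\notin B$ and $T$ meets $B$. On each component of $B$, the rule \eqref{eq:msg} is therefore a recursion on a finite tree with constant inputs, and its values stabilize. By \eqref{eq:outside} every other value then stabilizes too. A value directed towards the root depends only on the subtree below it, and its law evolves by \eqref{eq:rde}. Hence the iterates of \eqref{eq:map} converge to a fixed point $(q_0,q_1,q_2)$.

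From now on we use the final values. Let $X_e$ be the maximum in \eqref{eq:msg} taken over all $T'\ni e$, and let $Y_T=(3-\sum_{f\in T}X_{f\to T})_+$. Then
\begin{equation}\label{eq:XY}
X_e=X_{e\to T}+Y_T\qquad\text{for every }T\ni e .
\end{equation}
By \eqref{eq:outside}, $Y_T=0$ unless $T$ meets $B$, and $X_e=1+\sum_{T\ni e}Y_T$ for $e\notin B$.

Let $A$ be a component of $B$, and root it at an edge $e_0\in A$. For $e\in A\sm\{e_0\}$ let $T(e)$ be the triangle leading from $e$ towards $e_0$. We compute $\cov(A)$ from the leaves up. Using a triangle $T$ below $e$ covers $|T\cap A|$ edges of $A$ and makes its other edges unavailable to the triangles below them. As the edges outside $A$ send the value $1$, induction shows that the net gain is $3-\sum_{f\in T\sm\{e\}}X_{f\to T}$. Thus $X_{e\to T(e)}$ is the gain from making $e$ available to the triangles below it. Adding up these gains and using \eqref{eq:XY},
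\[
\cov(A)=X_{e_0}+\sum_{e\in A\sm\{e_0\}}X_{e\to T(e)}=\sum_{e\in A}X_e-\sum_T(|T\cap A|-1)Y_T,
\]
where $T$ ranges over the triangles meeting $A$. Also
\[
|A^+\sm A|=\sum_{e\in A^+\sm A}X_e-\sum_T(3-|T\cap A|)Y_T .
\]
Adding the two identities, we see that $\kappa(e)$ and $X_e-\frac23\sum_{T\ni e}Y_T$ have the same sum over $A^+$. The sets $A^+$ are finite, disjoint and defined without reference to the root, and outside them both functions equal $1$. Being a local limit of finite graphs, $S^d$ satisfies the mass transport principle~\cite{AL}. Spreading each function evenly over each $A^+$ therefore preserves its expectation at the root, and
\[
\E\kappa(o)=\E X_o-\frac23\,\E\sum_{T\ni o}Y_T=\E X-\frac{2d}3\,\E(3-X-X'-X'')_+ .
\]
Here $X,X',X''$ are independent with $\P(X\le j)=q_j$. In the last step we used that, seen from one of the Poisson many triangles on $o$, the remaining ones are again $\Po(d)$ in number. Now $\E X=3-q_0-q_1-q_2$, and direct expansion gives $\E(3-X-X'-X'')_+=3q_0(q_1^2+q_0(q_2-q_1))$. So $\E\kappa(o)=3L(c)/c$. With Lemma~\ref{lem:reduce} this proves Theorem~\ref{thm:main} for $c\ge40$. The expansion in (i) is derived in Appendix~\ref{sec:calc}.\qed

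\section{Proof of Theorem~\ref{thm:middle}}\label{sec:middle}

For (i), give the vertices independent uniform \emph{labels} in $[0,1]$, and the triangles independent uniform \emph{weights} in $[0,1]$. The \emph{rank} of a triangle is the largest label of its vertices. Scan the triangles by decreasing rank, breaking ties by increasing weight, and keep each triangle that is edge-disjoint from those already kept. We analyze this rule by Spencer's branching process method~\cite{Spencer}, which Kahn and Park applied to a uniformly random order.

In $S^d$ the fate of $o$ depends only on the paths of triangles from $o$ in which each triangle is scanned before its predecessor. Consider such a path of length $k$ whose rank increases $j$ times. The labels of the new vertices at those $j$ places increase, and the weights decrease within each of the $j+1$ runs of equal rank. So the expected number of such paths is at most
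\[
\sum_{k,j}\frac{(2d)^k}{j!}\sum_{k_0+\dots+k_j=k}\frac1{k_0!\cdots k_j!}=\sum_j\frac{e^{2d(j+1)}}{j!}<\infty .
\]
By Lemma~\ref{lem:local}, the expected number of uncovered edges of $G$ is $(u+o(1))m$, where $u$ is the probability that $o$ stays uncovered.

Run the rule on the subtree below an edge. If both labels of the edge are less than $s$, let $\alpha(s)$ be the probability that it survives all triangles of rank above $s$. If its larger label equals $s$, let $\beta(s,w)$ be the probability that it survives until rank $s$ and weight $w$. Labels below $s$ do not affect these probabilities. An edge survives until a given time if and only if no earlier child triangle finds both of its other edges surviving in their own subtrees. The child triangles form a Poisson process, so
\[
\alpha(s)=\exp\Big(-d\int_s^1\!\!\int_0^1\beta(s',w)^2\,dw\,ds'\Big),\qquad
\beta(s,w)=\alpha(s)\exp\Big(-d\,s\,\alpha(s)\int_0^w\beta(s,w')\,dw'\Big).
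\]
The second equation gives $\beta=\alpha/(1+Dw)$, where $D=d\,s\,\alpha^2$. The first then becomes $\alpha'=d\,\alpha^3/(1+D)$ with $\alpha(1)=1$. This is a linear equation for $s$ as a function of $\alpha$, with solution
\[
s=\frac{(1+3d)\alpha-\alpha^{-2}}{3d}.
\]
The larger label of $o$ has density $2s$. Hence
\[
u=\int_0^12s\,\beta(s,1)\,ds=\frac2d\int_{(1+3d)^{-1/3}}^1\frac s{\alpha^2}\,d\alpha=\frac{2(1+3d)\log(1+3d)-6d}{9d^2},
\]
which proves (i).

For (ii) we work in $G(n,m)$. Fix $b\in(0,1)$ and let $k=\lceil bm/3\rceil$. By Stirling's formula, the expected number of packings of size $k$ is at most
\[
\frac{\binom n3^k}{k!}\cdot\frac{(m)_{3k}}{(N)_{3k}}=\exp\Big\{m\Big[\frac b3\Big(\log\frac db-2\Big)-(1-b)\log(1-b)+o(1)\Big]\Big\}.
\]
For $d=7$ and $b=0.998$ the bracket is less than $-0.004$. So w.h.p.\ $3\nu(G)<0.998m$. On the other hand, Appendix~\ref{sec:calc} shows that if the iterates of \eqref{eq:map} converge for $d=7$, then $3L(c)/c>0.9986$.\qed

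\section{Proof of Theorem~\ref{thm:tuza} and of Theorem~\ref{thm:main} for small $c$}\label{sec:small}

Let $d\le e/2$. If $X\in\{0,3\}$, then \eqref{eq:rde} preserves this property and acts on $w=\P(X=0)^2$ by $\phi(w)=e^{-2dw}$. Writing $t=2d\phi(w)$, we have $(\phi\circ\phi)'(w)=2d\,te^{-t}\le1$, with equality for at most one $w$. So the increasing map $\phi\circ\phi$ has a single fixed point in $[0,1]$, and all its orbits converge to it. Thus $\P(X=0)$ tends to the root $a=a(d)$ of $a=e^{-da^2}$. The operation \eqref{eq:rde} reverses stochastic order, so its iterates from $X\equiv1$ lie between those from $X\equiv0$ and $X\equiv3$. Hence the iterates of \eqref{eq:map} converge to $(a,a,a)$, and \eqref{eq:L} becomes the formula in (ii).

Fix a pair $e$ and $r\ge1$, and suppose that the ball of radius $r+1$ about $e$ in $G+e$ is a triangle-tree. Let $\mathcal S$ be the family of triangles of depth at most $r$, and let $\partial$ be the set of edges at distance $r$ from $e$. The other triangles of $G+e$, which we call \emph{outer}, meet the triangles of $\mathcal S$ only in $\partial$. Write $\mathcal S-F$ for the triangles of $\mathcal S$ that avoid $F$. Then
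\[
\nu(G+e)=\max_{\mathcal M}\Big(|\mathcal M|+\nu\big(\mathcal S-\textstyle\bigcup\mathcal M\big)\Big),\qquad
\tau(G+e)=\min_F\big(|F|+\tau(\mathcal S-F)\big),
\]
where $\mathcal M$ ranges over the packings of outer triangles and $F$ over the covers of the outer triangles by their own edges. The same formulas hold for $G-e$, with $\mathcal S-e$ in place of $\mathcal S$. Finite triangle-trees have $\tau=\nu$~\cite[Proposition 2.1]{KP}, and hence so do all subfamilies of $\mathcal S$. Put
\[
\iota(F)=\nu(\mathcal S-F)-\nu(\mathcal S-F-e).
\]
If $\iota(F)$ is the same for all $F\subseteq\partial$, then adding $e$ increases both $\nu$ and $\tau$ by this common value.

Computing from the leaves up, $3\iota(F)$ is the value that the recursion \eqref{eq:rde} gives to $e$ when started with $3$ on $F$ and $0$ on $\partial\sm F$. So $\iota$ is monotone in $F$, in a direction that depends only on the parity of $r$. By Lemma~\ref{lem:local} and the first paragraph, $\E\iota(\emptyset)$ and $\E\iota(\partial)$ both tend to $1-a(d)$ as $n\to\infty$ and then $r\to\infty$. Hence these two values agree with probability tending to $1$, and the expected increments of $\nu$ and of $\tau$ are both $1-a(d)+o(1)$.

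Apply this to $G(n,sp)$ for each $s\in(0,1]$. The derivative of $\E\nu(G(n,sp))$ with respect to $s$ is $m$ times the expected increment, and likewise for $\tau$. By bounded convergence, $\E\nu(G)/m$ and $\E\tau(G)/m$ both tend to
\[
\int_0^1\big(1-a(s^2d)\big)\,ds .
\]
Let $J(d)=1-a-\frac23da^3$. From $a'=-a^3/(1+2da^2)$ we get $J'=a^3/3$, so $sJ(s^2d)$ is an antiderivative of the integrand. The integral is therefore $J(d)=L(c)/c$, which proves both statements.\qed

\section{Concluding remarks}

The asymptotic value of $\nu(G(n,m))$ remains open for $\sqrt{e/8}<c<40$. In this range we do not even know that $\nu/n^{3/2}$ converges. We did not optimize the constant $40$, which is needed only in Section~\ref{sec:large}. By Theorem~\ref{thm:middle}(ii) it cannot be lowered to $\sqrt7/2\approx1.32$. The obstruction at that value comes from a global counting argument, whereas in Theorem~\ref{thm:main} all obstructions are local. Such a change is consistent with the replica symmetry breaking predicted for related problems in~\cite{LRT,MMR}.

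Our proof of Theorem~\ref{thm:round} does not give an efficient algorithm. It would be interesting to know whether a packing that misses only an $e^{-\Omega(d)}$ fraction of the edges can be found in polynomial time. It would also be interesting to replace the error $o(m)$ by $m^{1-\delta}$. This would be a step towards showing that a largest packing misses $(1+o(1))e^{-d}m$ edges when $d$ grows like a small multiple of $\log n$.

\appendix
\section{Two calculations}\label{sec:calc}

\subsection*{Inequality \eqref{eq:three}}
Let $s_+$ and $s_-$ be the sums of the positive and of the negative parts of the three numbers. The inequality says that
\[
2\Phi_T\le\max(2s_+-3s_-,\ 2s_--3s_+).
\]
If the three numbers have the same sign, this holds because $\Phi_T$ is at most the sum of their absolute values. Otherwise one number has absolute value $\alpha$, and the other two have the opposite sign (or vanish) and absolute values $\beta\ge\beta'$. Put $s=\beta+\beta'$. The right side is at least $-s$, at least $-\alpha$, and at least $2s-3\alpha$. Also $\Phi_T=\beta'-\min(\alpha,\beta)-\min(\alpha,\beta')$. If $\alpha\ge\beta$, then $2\Phi_T=-2\beta\le-s$. If $\beta'\le\alpha\le\beta$, then $2\Phi_T=-2\alpha$. If $\alpha\le\beta'$, then $2\Phi_T\le s-4\alpha$. In each case the inequality follows.

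\subsection*{Estimates for $L(c)$}
Let $d\ge7$ and $\delta=e^{-d}$. The iterates of \eqref{eq:map} are distribution functions, so $q_0\le q_1\le q_2\le1$. By induction they satisfy $q_0\le2\delta$ and $q_1\ge1-4d\delta$. Indeed, the next value of $q_1$ is at least $1-2dq_0$, and the next value of $q_0$ is at most $e^{-dq_1^2}\le\delta e^{8d^2\delta}\le1.43\delta$. A limit of the iterates is a fixed point, and for it
\[
u:=1-\frac{3L(c)}c=q_0-(1-q_1)-(1-q_2)+2dq_0q_1^2+2dq_0^2(q_2-q_1).
\]
Using $1-q\ge-q\log q$ for $q_1$ and $q_2$, we get $u\le q_0+dq_0^2$. For $d=7$ this is less than $0.0014$, as claimed in Section~\ref{sec:middle}.

For large $d$ put $\lambda=-\log q_1=2dq_0q_1-dq_0^2$. Then $1-q_1=\lambda-\lambda^2/2+O(d^3\delta^3)$ and $1-q_2=dq_0^2+O(d^2\delta^4)$. Both $\lambda$ and $1-q_1$ equal $2dq_0+O(d^2\delta^2)$. So
\[
u=q_0+\frac{\lambda^2}2-2dq_0q_1(1-q_1)+O(d^3\delta^3)=q_0-2d^2q_0^2+O(d^3\delta^3).
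\]
Finally, $q_0=\delta\exp\big(4d^2q_0+O(d^3\delta^2)\big)=\delta+4d^2\delta^2+O(d^4\delta^3)$. Hence $u=\delta+2d^2\delta^2+O(d^4\delta^3)$, which is the expansion in Theorem~\ref{thm:main}(i).

\end{document}
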